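\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calS}{{\mathcal S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\INT}{INT}
\DeclareMathOperator{\HT}{HT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{notationassumption}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\begin{document}
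\title[Diophantine Sets over Infinite Extensions of Function Fields]{Diophantine Sets over Infinite Algebraic Extensions of Function Fields of Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of the Davis--Putnam--Robinson--Matiyasevich theorem for the maximal unramified extension of a global function field, and more generally for every recursively enumerable Galois extension of finite genus: a set is Diophantine if and only if it is recursively enumerable and its stabilizer in the Galois group is open. We also show that $\F_p[t]$ is Diophantine in every extension of $k(t)$ of finite genus, where $k$ is an arbitrary field of characteristic $p$.
\end{abstract}

\keywords{Diophantine sets, Hilbert's Tenth Problem, towers of function fields}
\maketitle

\section{Introduction}\label{intro}

Hilbert's Tenth Problem asked for a procedure that determines which polynomial equations have solutions in integers. Its negative solution, due to Davis, Putnam, Robinson \cite{DPR} and Matiyasevich \cite{Mat}, is a consequence of a much more precise statement, the DPRM theorem: the Diophantine subsets of $\Z^n$ are exactly the recursively enumerable ones. Here a subset of $R^n$, for an integral domain $R$, is \emph{Diophantine over $R$} if it is a coordinate projection of the set of solutions in $R$ of a polynomial equation. For any other ring one can ask both whether Hilbert's Tenth Problem is undecidable and what the Diophantine sets are. For $\Q$ both questions were answered in 2026 (see \cite{OAI, BB}).

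For global function fields, undecidability was proved in \cite{Ph, V, Sh92, Eis}. Eisentr\"ager and Shlapentokh \cite{ES} extended it to all function fields of characteristic $p$ that do not contain $\overline{\F}_p$. Demeyer \cite{Dem} proved the DPRM theorem for the ring $\F_q[t]$, along with a version for polynomial rings over infinite algebraic extensions of $\F_p$. Very recently Pasten and Vidaux \cite{PV} (for $q\equiv 3 \bmod 4$, with an extension to global function fields) and Fehm \cite{Fehm} (for all $q$, using a companion paper) showed that $\F_q[t]$ is Diophantine over $\F_q(t)$. This gives the DPRM theorem for $\F_q(t)$. Fehm also deduced that Hilbert's Tenth Problem is undecidable over $k(t)$ for every field $k$ of positive characteristic.

All of these fields are function fields of a single curve. For the union of an infinite tower of curves there are first-order definability and undecidability results under restrictions on ramification \cite{SS}. The purpose of this paper is to determine all the Diophantine sets over a large class of such fields.

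\begin{definition}\label{def:genus}
Let $k$ be a field of characteristic $p>0$ with algebraic closure $F$, and let $B\in\Z_{>0}$. An algebraic extension $L$ of $k(t)$, finite or infinite, has \emph{finite genus}, with \emph{bound} $B$, if $LF/F(t)$ is separable and the different of every finite subextension $E/F(t)$ of $LF/F(t)$ has degree at most $B[E:F(t)]$.
\end{definition}

Equivalently, the genus of $E$ grows at most linearly with its degree. This is the usual notion for towers \cite[Chapter 7]{Sti}, and it corresponds to bounded root discriminant for number fields. The following fields have finite genus for a suitable choice of $k$ and $t$:
\begin{itemize}
\item every function field of characteristic $p$, in any number of variables (choose $k$ so that $L/k$ has transcendence degree one, and $t\in L$ that is not a $p$-th power in $LF$);
\item the maximal unramified extension of a global function field, and its maximal extension that is tamely ramified at a given finite set of primes and unramified elsewhere;
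\item the union of any asymptotically good separable tower of function fields over a finite field.
\end{itemize}

Throughout the paper $K=\F_p(t)$, and $K^s$ is the separable closure of $K$, with a recursive presentation in which $K$ is a recursive subset. Our main result is the following.

\begin{theorem}\label{thm:dprm}
Let $K_1\subset K^s$ be a finite extension of $K$, and let $L\subset K^s$ be a recursively enumerable Galois extension of $K_1$ of finite genus, for example the maximal unramified extension of $K_1$. A subset of $L^n$ is Diophantine over $L$ if and only if it is recursively enumerable and stable under an open subgroup of $\Gal(L/K_1)$.
\end{theorem}

It rests on two results in which $L$ need not be Galois or recursively enumerable, and the constant field is arbitrary.

\begin{theorem}\label{thm:poly}
For every $p$ and $B$ there is a polynomial with coefficients in $\F_p[t]$ which is a Diophantine definition of $\F_p[t]$ over every field $L$ of characteristic $p$ and of finite genus with bound $B$.
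\end{theorem}

\begin{theorem}\label{thm:general}
Let $L$ have finite genus, and let $X\subset (K^s)^n$ be recursively enumerable and stable under $\Gal(K^s/K)$. Then $X\cap L^n$ is Diophantine over $L$ with coefficients in $K$. If $L$ is algebraic over $K$, then conversely every set that is Diophantine over $L$ with coefficients in $K$ is a projection of a set of this form.
\end{theorem}

For instance, if $L$ is algebraic over $K$ and of finite genus, then the integral closure of $\F_p[t]$ in $L$ and its complement are both Diophantine, and so is the relation of conjugacy over $K$. By Denef's theorem on $\F_p[t]$ \cite{Den}, Theorem~\ref{thm:poly} implies that Hilbert's Tenth Problem with coefficients in $\F_p(t)$ is undecidable over every field of finite genus, so it contains the main theorem of \cite{ES}. Linear growth of the genus cannot be replaced by any faster rate (Remark~\ref{rem:sharp}). Our arguments use both the Frobenius map and global heights, and they say nothing about the open decision problems for $\mathbb C(t)$ and $\F_p((t))$.

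As in \cite{ES}, the proof begins with $p$-th powers and with integrality. The definition of $p$-th powers in \cite{ES} depends on the genus, so we need one that depends only on $B$. It is a variant of the Artin--Schreier equations of Pheidas \cite{Ph}, analyzed with the Riemann--Hurwitz formula in the spirit of \cite{Pas, Daa}. For integrality, \cite{ES} uses norm equations, and \cite{Fehm} uses the finiteness of certain Tate--Shafarevich groups. We use logarithmic derivatives and an elementary argument with base $p$ digits.

Two further difficulties are specific to infinite extensions. First, an element of bounded height can have arbitrarily many conjugates, so it is not clear how to force it into $K$. We do this with congruences, as in Shlapentokh's Weak Vertical Method \cite[Chapter 10]{Sh07}. The main task is to reach every polynomial in a bounded number of steps, using only moduli and residues already known to lie in $K$. Second, one fixed system of equations has to recognize Galois orbits of unbounded size. We achieve this by showing that all additive polynomials over $K$ can be evaluated by a single Diophantine relation.

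Section~\ref{sec:reduction} reduces Theorems~\ref{thm:dprm} and~\ref{thm:general} to Theorem~\ref{thm:poly} and a statement about Galois orbits. Section~\ref{sec:technical} collects the estimates we need. We define $p$-th powers in Section~\ref{sec:powers} and integrality in Section~\ref{sec:int}. Theorem~\ref{thm:poly} is proved in Section~\ref{sec:descent}, and Galois orbits are treated in Section~\ref{sec:orbits}. Section~\ref{sec:firstorder} describes the first-order definable sets.

\section{From polynomials and Galois orbits to recursively enumerable sets}\label{sec:reduction}

We first isolate the statement about Galois orbits that we need.

\begin{definition}
An \emph{orbit relation} in $n$ variables over $L$ is a set $U\subset L^n\times L^m$ together with a recursive map $\kappa:(K^s)^n\to K^m$ such that for all $\alpha\in (K^s)^n$ and $x\in L^n$,
\[
(x,\kappa(\alpha))\in U \iff x=\sigma(\alpha) \text{ for some }\sigma\in\Gal(K^s/K).
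\]
\end{definition}

The following is the only deep result used in the proofs of our theorems.

\begin{theorem}[Demeyer \cite{Dem}]\label{thm:demeyer}
Every recursively enumerable subset of $\F_p[t]^m$ is Diophantine over $\F_p[t]$.
\end{theorem}

\begin{proposition}\label{prop:reduction}
Suppose that $\F_p[t]$ is Diophantine over $L$ and that there is a Diophantine orbit relation over $L$ in any number of variables, all with coefficients in $K$. Then the conclusions of Theorem~\ref{thm:general} hold for $L$. If $L$ is a recursively enumerable Galois extension of $K_1$, so does the conclusion of Theorem~\ref{thm:dprm}.
\end{proposition}

\begin{proof}
Writing elements of $K$ as quotients of polynomials, we see from Theorem~\ref{thm:demeyer} that every recursively enumerable subset of $K^m$ is Diophantine over $L$. If $X$ is recursively enumerable and Galois stable, then $\kappa(X)$ is recursively enumerable and
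\begin{equation}\label{eq:X}
X\cap L^n=\{x\in L^n: (x,c)\in U \text{ for some } c\in\kappa(X)\}.
\end{equation}
Hence $X\cap L^n$ is Diophantine. Conversely, let $L\subset K^s$, and let $D\subset L^n$ be defined by $\exists y\, f(x,y)=0$, where $f$ has coefficients in $K$. Let $X$ consist of those $(x,\beta)\in (K^s)^{n+1}$ for which $f(x,y)=0$ has a solution $y$ with coordinates in $K(\beta)$. This set is recursively enumerable and Galois stable. By the primitive element theorem, $D$ is the projection of $X\cap L^{n+1}$.

Now let $L/K_1$ be Galois and recursively enumerable. A Diophantine set is recursively enumerable and is stable under the automorphisms fixing the coefficients of its definition. Conversely, let $D\subset L^n$ be recursively enumerable and stable under an open subgroup. This subgroup has the form $\Gal(L/K(\beta))$ with $K_1\subset K(\beta)\subset L$. Let $X$ be the set of all conjugates over $K$ of the tuples $(x,\beta)$ with $x\in D$. Then $X$ is recursively enumerable and Galois stable, and $D=\{x\in L^n:(x,\beta)\in X\}$. Therefore $D$ is Diophantine.
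\end{proof}

\section{Technical preliminaries}\label{sec:technical}

\begin{notationassumption}\label{not:main}
The following conventions are in force for the rest of the paper.
\begin{enumerate}
\item $L$ has finite genus with bound $B$, and $M=LF$. We let $\Omega$ be the separable closure of $F(t)$, and regard $M$ and $K^s$ as subfields of $\Omega$.
\item $Q$ is a fixed power of $p$ with $Q\geq 8B+8$. We put $G(X)=X^Q-X$ and $\wp(X)=X^p-X$. The letters $q$ and $r$, with or without subscripts, denote powers $p^s$ with $s\in\Z_{\geq 0}$.
\item Given a solution in $L$ of a system of equations, $E$ denotes a finite extension of $F(t)$ inside $M$ containing the values of all the variables, and $n_E=[E:F(t)]$. All primes of $E$ have degree one.
\item For a prime $\pp$ of $E$, we write $e(\pp)$ and $d(\pp)$ for its ramification index and different exponent over $F(t)$. Thus $d(\pp)\geq e(\pp)-1$ and $\sum_\pp d(\pp)\leq Bn_E$. We have $\ord_\pp dt=d(\pp)-2e(\pp)$ if $\pp$ is a pole of $t$, and $\ord_\pp dt=d(\pp)$ otherwise.
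\item A prime $\pp$ is \emph{regular} if it is not a pole of $t$ and $e(\pp)=1$. It lies \emph{above} $c\in F$ if it is a zero of $t-c$.
\item For $x\in E$, the \emph{height} $h(x)$ is the degree of the pole divisor of $x$ divided by $n_E$. It does not depend on $E$, and it is defined in the same way on all of $\Omega$. The heights of $x\pm y$, $xy$ and $x/y$ are at most $h(x)+h(y)$.
\item We write $x'=dx/dt$. An element of $E$ is a $p$-th power in $E$, or equivalently in $M$, exactly when $x'=0$. For every prime we have $\ord_\pp dx\geq \ord_\pp x-1$.
\item From here to the end of Section~\ref{sec:orbits}, ``Diophantine'' means Diophantine over $L$, by a polynomial with coefficients in $\F_p[t]$ that depends on $L$ only through $p$ and $B$.
\end{enumerate}
\end{notationassumption}

Since $t\notin M^p$, the equations $a=b=0$ are equivalent to $a^p-tb^p=0$. So we may use conjunctions in Diophantine definitions, as well as disjunctions and inequations. The first lemma says that few primes are ramified.

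\begin{lemma}\label{le:count}
\begin{enumerate}
\item The sum of $e(\pp)$ over the primes of $E$ ramified over $F(t)$ is at most $2Bn_E$. In particular, for all but at most $2B$ elements $c\in F$ there is a regular prime above $c$.
\item Let $x\in E\setminus E^p$. At most $(B+2h(x))n_E$ primes of $E$ are ramified over $F(x)$, and the sum of their ramification indices over $F(x)$ is at most $2(B+2h(x))n_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime with ramification index $e\geq 2$ has different exponent at least $e-1\geq e/2$. This gives (1). If $g_E$ is the genus of $E$, then $2g_E-2\leq Bn_E$ by the Riemann--Hurwitz formula. By the same formula the different of $E/F(x)$ has degree $2g_E-2+2h(x)n_E$, and (2) follows.
\end{proof}

The next lemma will be used both to exclude poles and to test for equality.

\begin{lemma}\label{le:poles}
Let $x,z,R\in E$ satisfy $tx^{p^2}=R+\wp(z)$. If $\pp$ is not a pole of $R$, then $\ord_\pp x\geq -d(\pp)$.
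\end{lemma}

\begin{proof}
We may assume that $\ord_\pp x=-j<0$. Put $\eta=e(\pp)$ if $\pp$ is a pole of $t$, and $\eta=0$ otherwise. Then $\ord_\pp\wp(z)\geq -p^2j-\eta$, so $\ord_\pp z\geq -pj-\eta$. Taking differentials gives $x^{p^2}dt=dR-dz$, and hence
\[
-p^2j+d(\pp)-2\eta\geq -pj-\eta-1 .
\]
Thus $d(\pp)\geq (p^2-p)j-1\geq j$.
\end{proof}

\begin{corollary}\label{cor:zero}
Let $\tau_1=t$ and $\tau_2=t^{1+p^2(2B+1)}$. If $x\in M$ and both $\tau_1x^{p^2}$ and $\tau_2x^{p^2}$ lie in $\wp(M)$, then $x=0$.
\end{corollary}

\begin{proof}
Applying Lemma~\ref{le:poles} with $R=0$ at every prime, we get $h(x)\leq B$ and $h(t^{2B+1}x)\leq B$. If $x\neq 0$, then $2B+1=h(t^{2B+1})\leq 2B$, which is absurd.
\end{proof}

\section{Defining $p$-th powers in a tower}\label{sec:powers}

An infinite extension can contain non-constant elements of arbitrarily small height. We first treat elements of height at least one, and then reduce the general case to this one.

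\subsection{Elements of large height}
Let $\Psi(x,y)$ be the Diophantine relation
\begin{equation}\label{eq:Psi}
G(x)G(y)\neq 0,\qquad \frac1{G(x)}-\frac1{G(y)}\in\wp(L),\qquad \frac x{G(x)}-\frac y{G(y)}\in\wp(L).
\end{equation}
We will repeatedly use the identity
\begin{equation}\label{eq:tele}
a^{p^s}-a=\wp(a+a^p+\dots+a^{p^{s-1}}).
\end{equation}
It shows that $\Psi(x,x^q)$ holds for all $x\in L\setminus F$ and all $q$.

\begin{lemma}\label{le:Psi}
If $\Psi(x,y)$ holds, $x\notin M^p$ and $h(x)\geq 1$, then $y=x^q$ for some $q$.
\end{lemma}

\begin{proof}
An element of $\wp(E)$ has no simple poles. By Lemma~\ref{le:count}, the function $G(x)$ has at least $((Q-4)h(x)-2B)n_E>0$ simple zeros. Each of them must be a zero of $G(y)$, so $y\notin F$. Write $y=z^q$ with $z\in E\setminus E^p$. By \eqref{eq:tele}, the differences
\[
\Delta_0=\frac1{G(x)}-\frac1{G(z)},\qquad \Delta_1=\frac x{G(x)}-\frac z{G(z)}
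\]
lie in $\wp(E)$. We show that $x=z$. Let $H=\max(h(x),h(z))\geq 1$. The rest of the argument is symmetric in $x$ and $z$, so we may assume that $H=h(x)$.

Let $\Sigma$ be the set of zeros of $G(x)$ that are unramified over both $F(x)$ and $F(z)$. By Lemma~\ref{le:count},
\[
|\Sigma|/n_E\geq QH-2(B+2H)-(B+2H)=(Q-6)H-3B.
\]
At a prime of $\Sigma$, each $\Delta_i$ has at most a simple pole, and therefore no pole. So $(x-z)/G(x)=\Delta_1-z\Delta_0$ has no pole there either. (Here $z$ has no pole, because $G(z)$ must vanish to cancel the pole of $1/G(x)$.) Thus $x-z$ vanishes on $\Sigma$. If $x\neq z$, then $|\Sigma|/n_E\leq h(x-z)\leq 2H$. This gives $(Q-8)H\leq 3B$, contrary to the choice of $Q$.
\end{proof}

\subsection{Arbitrary elements}

\begin{proposition}\label{prop:frob}
The set $\{(t^q,x,x^q): x\in L,\ q \text{ a power of } p\}$ is Diophantine.
\end{proposition}

\begin{proof}
For $(T,x,X)\in L^3$ and $i=0,1$, put $w_i=x^p+t+it^p$ and $W_i=X^p+T+iT^p$. Consider the condition $\Psi(t,T)$ together with
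\[
\Psi(w_i,W_i),\qquad \Psi(tw_i^p,TW_i^p),\qquad \Psi\bigl(t(w_i+1)^p,T(W_i+1)^p\bigr)\qquad (i=0,1).
\]
Since $w_i'=1$, none of the first arguments is a $p$-th power. In particular they are non-constant, so all the conditions hold when $T=t^q$ and $X=x^q$.

Conversely, assume that the conditions hold. Since $h(w_1-w_0)=p\geq2$, we have $h(w_i)\geq 1$ for some $i$. Write $w=w_i$ and $W=W_i$. The elements $tw^p$ and $t(w+1)^p$ have height at least $p-1\geq 1$. Lemma~\ref{le:Psi} now gives $q,q_1,q_2,q_3$ with $T=t^q$, $W=w^{q_1}$ and
\[
t^{q-q_2}=w^{p(q_2-q_1)},\qquad t^{q-q_3}=(w+1)^{p(q_3-q_1)}.
\]
If $q_2\neq q_1$ and $q_3\neq q_1$, then all four exponents are non-zero. Eliminating $t$ gives $w^a=(w+1)^b$ with $ab\neq 0$, which is impossible because $w\notin F$. So $q_1$ equals $q_2$ or $q_3$, and in either case $q_1=q$. Finally, $W=w^q$ and $T=t^q$ imply $X=x^q$.
\end{proof}

From now on a Diophantine definition may contain existential quantifiers over powers $q$ of $p$, represented by $t^q$, and terms $x^q$. It may also require that $q$ be at least a given constant.

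\section{A subset integral at all regular primes}\label{sec:int}

In this section we construct a Diophantine set that contains $\F_p[t]$ and whose elements have no poles at regular primes. We begin with polynomials of a special form. Call a non-negative integer \emph{sparse} if its base $p$ expansion has no two adjacent non-zero digits. Call a polynomial in $\F_p[t]$ sparse if all of its exponents are sparse.

Let $\calS$ be the set of $S\in L$ for which there are $q$ and $u,u_i,v_j\in L$ with
\begin{equation}\label{eq:S}
u=\sum_{i=0}^{p-1}t^iu_i^p\neq 0,\qquad (t^q-t)\frac{u'}{u}=\sum_{j=0}^{p^2-1}t^jv_j^{p^2},\qquad v_{1+p}=S^p .
\end{equation}
Since $u'=\sum_i it^{i-1}u_i^p$, this set is Diophantine.

\begin{lemma}\label{le:Ssound}
If \eqref{eq:S} holds, then $S$ has no pole at any regular prime.
\end{lemma}

\begin{proof}
Let $\pp$ be a regular prime above $c$, so that $t-c$ is a local parameter. Write
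\[
\sum_{j} t^jv_j^{p^2}=\sum_{j=0}^{p^2-1} (t-c)^jw_j^{p^2},
\]
where $(w_j)$ is obtained from $(v_j)$ by an invertible matrix over $F$. The sum has order at least $-1$ at $\pp$, because $u'/u$ does. The non-zero terms on the right have orders that are distinct modulo $p^2$. Hence $j+p^2\ord_\pp w_j\geq -1$, and so $\ord_\pp w_j\geq -1$, for every $j$. It follows that $p\ord_\pp S=\ord_\pp v_{1+p}\geq -1$, and therefore $\ord_\pp S\geq 0$.
\end{proof}

The proof of the next lemma uses the description of the trace by rotation of digits, which is familiar from the theory of cyclic codes.

\begin{lemma}\label{le:Scomplete}
Every sparse polynomial belongs to $\calS$.
\end{lemma}

\begin{proof}
Let $S=\sum_a c_at^a$, where $a$ runs over a finite set of sparse integers, and put $m_a=1+p+p^3a$. Choose $q=p^s$ such that $m_a<q/p$ for all $a$. For $0\leq i<s$, let $m_{a,i}$ be the least positive residue of $p^im_a$ modulo $q-1$. Its string of $s$ digits is a cyclic rotation of that of $m_a$. Define
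\[
Y=\sum_a c_a\sum_{i=0}^{s-1}t^{m_{a,i}}\in\F_p[t].
\]
Then $\deg Y<q$, and $Y(c)=\sum_a c_a\operatorname{Tr}_{\F_q/\F_p}(c^{m_a})\in\F_p$ for every $c\in\F_q$. Let $\varepsilon_c\in\{0,\dots,p-1\}$ represent $-Y(c)$, and put $u=\prod_{c\in\F_q}(t-c)^{\varepsilon_c}$. Since $\varepsilon_{c^p}=\varepsilon_c$, we have $u\in\F_p[t]$. By partial fractions,
\[
\frac{Y}{t^q-t}=-\sum_{c\in\F_q}\frac{Y(c)}{t-c}=\frac{u'}u .
\]
Sorting the monomials of $u$ and of $Y$ by their exponents modulo $p$ and $p^2$, respectively, we obtain $u_i,v_j\in\F_p[t]$ satisfying the first two equations of \eqref{eq:S}.

We have $m_{a,i}\equiv 1+p \bmod p^2$ exactly when the two lowest digits of $m_{a,i}$ are both $1$. In the cyclic digit string of $m_a$, the only pair of adjacent non-zero digits is in positions $0$ and $1$, because $a$ is sparse and the digits in positions $2$ and $s-1$ vanish. So the congruence holds only for $i=0$. Consequently
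\[
t^{1+p}v_{1+p}^{p^2}=\sum_a c_at^{m_a}=t^{1+p}S^{p^3},
\]
and $v_{1+p}=S^p$.
\end{proof}

Three sparse polynomials are enough to represent any polynomial modulo the image of $\wp$.

\begin{lemma}\label{le:three}
Every $P\in\F_p[t]$ can be written as $S_1S_2-S_3+\wp(z)$ with $S_1,S_2,S_3$ sparse and $z\in\F_p[t]$.
\end{lemma}

\begin{proof}
Let $P=\sum_{i=0}^Dc_it^i$, and choose $r>pD$ with $r\geq p$. Write $i=a_i+b_i$, where $a_i$ keeps the base $p$ digits of $i$ in even positions and $b_i$ keeps those in odd positions. Put
\[
S_1=\sum_{i}c_it^{a_ir^i},\qquad S_2=\sum_{j}t^{b_jr^j},\qquad S_3=\sum_{i\neq j}c_it^{a_ir^i+b_jr^j},
\]
where $0\leq i,j\leq D$. Clearly $S_1$ and $S_2$ are sparse. For $i\neq j$, the digits of $a_ir^i$ and $b_jr^j$ lie in different blocks of length $\log_p r$, and the highest digit of each block is zero. So $S_3$ is sparse too. Finally, $S_1S_2-S_3=\sum_i(c_it^i)^{r^i}$, which is congruent to $P$ modulo $\wp(\F_p[t])$ by \eqref{eq:tele}.
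\end{proof}

Let $\INT(L)$ be the Diophantine set of all $x\in L$ such that
\[
tx^{p^2}=S_1S_2-S_3+\wp(z)\quad\text{for some } S_1,S_2,S_3\in\calS \text{ and } z\in L .
\]

\begin{proposition}\label{prop:int}
We have $\F_p[t]\subset\INT(L)$, and an element of $\INT(L)$ has no pole at any regular prime. In particular, $\INT(K)=\F_p[t]$.
\end{proposition}

\begin{proof}
The inclusion follows from Lemmas~\ref{le:Scomplete} and~\ref{le:three}. The statement about poles follows from Lemmas~\ref{le:Ssound} and~\ref{le:poles}, since $d(\pp)=0$ at a regular prime. If $L=K$, then $E=F(t)$, and every prime other than the pole of $t$ is regular.
\end{proof}

\begin{notation}
For $a,b\in L$ we write $a\mid b$ if $b=ac$ for some $c\in\INT(L)$. This relation is Diophantine. It holds whenever $a$ divides $b$ in $\F_p[t]$, and it implies $\ord_\pp a\leq\ord_\pp b$ at all regular primes.
\end{notation}

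\section{Descending to the rational function field}\label{sec:descent}

We now prove that $K$ is Diophantine over $L$. We first show that an element of small height lies in $K$ as soon as it is congruent to an element of $K$ modulo a large element of $K$. We then apply this three times, starting from an explicit set of polynomials.

\subsection{Bounding the height}
As in \cite[Section 2.3]{Fehm}, we bound the height of an element by confining several fibers of an auxiliary function to the primes above $\F_q$. Let $\HT(y,q)$ be the Diophantine relation
\[
q\geq Q^2\qquad\text{and}\qquad G(y^p+t)\mid t^q-t .
\]

\begin{lemma}\label{le:HT}
If $y\in\F_p[t]$, then $\HT(y,q)$ holds for arbitrarily large $q$. If $y\in L$ and $\HT(y,q)$ holds, then $2h(y)<q-3Q$.
\end{lemma}

\begin{proof}
Put $w=y^p+t$, so that $dG(w)=-dt$. If $y\in\F_p[t]$, then $G(w)$ is a squarefree polynomial, and it divides $t^q-t$ whenever $\F_q$ contains its roots.

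Now assume $\HT(y,q)$, and let $\pp$ be a zero of $G(w)$. Its multiplicity is at most $1+\ord_\pp dt$. If $\pp$ is regular, it is therefore a simple zero, and it lies above $\F_q$. There are at most $qn_E$ such primes. If $\pp$ is not regular, then $1+\ord_\pp dt\leq 2d(\pp)$. Summing over all zeros gives $Qh(w)\leq q+2B$. Hence
\[
2h(y)\leq ph(y)\leq h(w)+1\leq q/Q+2<q-3Q,
\]
where the last inequality holds because $q\geq Q^2$ and $Q\geq 16$.
\end{proof}

\subsection{A vertical method for towers}
The Weak Vertical Method in the form used in \cite{ES} relies on a fixed basis of the field over $F(t)$. No such basis is available here, so we compare conjugates two at a time.

\begin{proposition}\label{prop:vertical}
Let $g,\mu\in K$ with $\mu\neq0$. Suppose that $\mu$ has exactly $\nu$ distinct zeros in $F$, each of multiplicity at least $N\geq 1$, and that
\begin{equation}\label{eq:large}
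N(\nu-4B)\geq q-3Q .
\end{equation}
If $y\in L$ satisfies $\HT(y,q)$ and $\mu\mid y-g$, then $y\in K$.
\end{proposition}

\begin{proof}
Let $Z\subset F$ be the set of zeros of $\mu$. Let $\sigma$ be an automorphism of $\Omega$ with $\sigma(t)=t$ and $\sigma(F)=F$. It fixes $g$, permutes $Z$ and preserves heights. The function $y-g$ vanishes to order at least $N$ at every regular prime of $E$ above $Z$. The same is then true of $\sigma(y)-g$ in $\sigma(E)$.

Let $E_1=E\sigma(E)$ and $n_1=[E_1:F(t)]$, and give each prime $\PP$ of $E_1$ the weight $e(\PP)/n_1$. The primes above $Z$ have total weight $\nu$. By Lemma~\ref{le:count}, those whose restriction to $E$ is not regular have total weight at most $2B$, and the same holds for $\sigma(E)$. At each remaining prime $\PP$ above $Z$ we have $\ord_\PP(y-\sigma(y))\geq Ne(\PP)$. If $y\neq\sigma(y)$, it follows that
\[
N(\nu-4B)\leq h(y-\sigma(y))\leq 2h(y)<q-3Q,
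\]
contradicting \eqref{eq:large}. So $y$ is fixed by every such $\sigma$. Taking $\sigma\in\Gal(\Omega/F(t))$ shows that $y\in F(t)$. Taking $\sigma$ that restricts to $c\mapsto c^p$ on $F$ then shows that $y\in\F_p(t)$.
\end{proof}

\subsection{Producing all polynomials}
The plan is to approximate an arbitrary polynomial by a product of special ones. Demeyer used products of cyclotomic polynomials for a similar purpose in \cite{Dem}. Our products are chosen so that, modulo a suitable polynomial, each of them is a power of one fixed element.

\begin{notation}
Let $v=t^Q-t+1$, let $f(X)=1+X-X^2$, and let $b=p^4-1$. Then $v'=-1$, so $v$ has $Q$ simple zeros. Both $v$ and $f(v)$ are congruent to $1$ modulo $t^Q-t$.
\end{notation}

\begin{lemma}\label{le:G}
There is a Diophantine set $\calG\subset\F_p[t]$ with the following property. For $\beta\in\{v,f(v)\}$, every $N\in\Z_{\geq 0}$ and every $q\geq Q$, some $g\in\calG$ is congruent to $\beta^N$ modulo $t^q-t$.
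\end{lemma}

\begin{proof}
Let $\calG$ be the set of non-zero $g\in L$ such that for some $\beta\in\{v,f(v)\}$, some $q\geq Q$ and some $r$,
\[
t^q-t\mid t^r-t,\qquad g^q\beta=g\beta^r,\qquad t^Q-t\mid g-1 .
\]
Taking $r=q^N$, we see that $\calG$ contains $\beta^{(q^N-1)/(q-1)}$. This element is congruent to $\beta^N$ modulo $t^q-t$, because $\beta^q\equiv\beta$.

Conversely, let $g\in\calG$. If $r>1$, the first condition and Lemma~\ref{le:count} show that $\F_q\cap\F_r$ has at least $q-2B>q/2$ elements, so that $\F_q\subset\F_r$. Hence in all cases $r=q^N$ with $N\geq0$. The second condition gives $g=\zeta\beta^{(q^N-1)/(q-1)}$ with $\zeta\in\F_q^\times$. Since $Q>2B$, there is a regular prime above $\F_Q$, and the third condition forces $\zeta=1$.
\end{proof}

\begin{lemma}\label{le:arith}
Let $q\geq p^2$ and $m=(1+p^2)^{q/p^2}$. Then $m=1+q+pqj$ for some $j\in\Z_{\geq 0}$, and every integer $a\equiv 1\bmod b$ is congruent to a power of $p$ modulo $m$.
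\end{lemma}

\begin{proof}
By induction on $i$ we have $(1+p^2)^{p^i}\equiv 1+p^{i+2}\bmod p^{i+3}$. Together with $m\geq 1+q$, this gives the first claim. The integer $b$ is odd or divisible by $4$. Therefore
\[
\ord_\ell((1+b)^i-1)=\ord_\ell b+\ord_\ell i
\]
for every prime $\ell$ dividing $b$ and every $i\geq1$. So $p^4=1+b$ has order $b^{s-1}$ modulo $b^s$, and its powers fill up all the classes modulo $b^s$ that are congruent to $1$ modulo $b$. Since $1+p^2$ divides $b$, we can choose $s$ so that $m$ divides $b^s$.
\end{proof}

We now define three Diophantine sets $\calA_1,\calA_2,\calA_3$. An element $y\in L$ belongs to $\calA_i$ if there is a $q$ such that $\HT(y,q)$ and the $i$-th of the following conditions hold:
\begin{align}
t^q-t &\;\Big|\; y-g &&\text{for some } g\in\calG;\label{eq:A1}\\
v(vy_1^p)^q-1 &\;\Big|\; y-g &&\text{for some } g\in\calG,\ y_1\in\calA_1\setminus\{0\};\label{eq:A2}\\
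v^q &\;\Big|\; y-\frac{y_2-1}{y_1} &&\text{for some } y_1\in\calA_1\setminus\{0\},\ y_2\in\calA_2.\label{eq:A3}
\end{align}

\begin{lemma}\label{le:Asound}
The sets $\calA_1$, $\calA_2$ and $\calA_3$ are contained in $K$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:vertical} to each set in turn. At each step the modulus and the residue lie in $K$, by Lemma~\ref{le:G} and the preceding steps, so it suffices to check \eqref{eq:large}. For \eqref{eq:A1} we have $N=1$ and $\nu=q$. For \eqref{eq:A3} we have $N=q$ and $\nu=Q$. In both cases \eqref{eq:large} is clear.

For \eqref{eq:A2}, put $z=vy_1^p$ and $\mu=vz^q-1$. The element $z$ is non-constant, since $v$ is not a $p$-th power. Hence $h(\mu)\geq q-Q$. We have $d\mu=-(\mu+1)\,dt/v$, so at a zero of $\mu$ in $F(t)$,
\[
\ord\mu\leq 1+\ord(dt/v).
\]
Thus the zeros of $\mu$ in $F$ are simple, and $\mu$ vanishes to order at most $Q-1$ at infinity. It follows that $\nu\geq q-2Q$. As $4B\leq Q$, the inequality \eqref{eq:large} holds with $N=1$.
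\end{proof}

\begin{lemma}\label{le:Acomplete}
\begin{enumerate}
\item $\calA_1$ contains $v^j$ for all $j\in\Z_{\geq 0}$.
\item $\calA_2$ contains every finite product $\prod_a f(v^a)^{n_a}$, where $a$ runs over positive integers congruent to $1$ modulo $b$, and $n_a\in\Z_{\geq0}$.
\item $\calA_3$ contains $\F_p[v^b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case let $y$ be the polynomial in question, and choose $q\geq p^2$ with $\HT(y,q)$. Part (1) is then immediate from Lemma~\ref{le:G}.

For (2), let $m$ and $j$ be as in Lemma~\ref{le:arith}, and put $y_1=v^j$. The modulus in \eqref{eq:A2} becomes $v^m-1$. For each $a$ in the product, choose $q_a\equiv a\bmod m$. Then $f(v^a)\equiv f(v^{q_a})=f(v)^{q_a}$ modulo $v^m-1$, and therefore
\[
y\equiv f(v)^N \pmod{v^m-1},\qquad N=\sum_a n_aq_a .
\]
Since $p\nmid m$ and $v'=-1$, the polynomial $v^m-1$ is squarefree. So it divides $t^r-t$ for some $r\geq Q$. By Lemma~\ref{le:G} there is $g\in\calG$ with $g\equiv f(v)^N$ modulo $t^r-t$, and this $g$ satisfies \eqref{eq:A2}.

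For (3), write $y=\sum_i n_iv^{bi}$ with $0\leq n_i<p$. Choose $a\geq q$ with $a\equiv 1\bmod b$, and put
\[
y_1=v^a\in\calA_1,\qquad y_2=\prod_i f(v^{a+bi})^{n_i}\in\calA_2 .
\]
Then $y_2\equiv 1+v^ay$ modulo $v^{2a}$. So $(y_2-1)/y_1$ is a polynomial congruent to $y$ modulo $v^a$, and \eqref{eq:A3} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The ring $\F_p[t]$ is spanned over $\F_p[v^b]$ by the $t^j$ with $0\leq j<Qb$. By Lemmas~\ref{le:Asound} and~\ref{le:Acomplete}, the Diophantine set $\sum_{j<Qb}t^j\calA_3$ contains $\F_p[t]$ and is contained in $K$. The set of quotients of its elements is $K$, so $K$ is Diophantine. Restricting to $K$ all the variables in the definition of $\INT$, we obtain a definition of $\INT(K)$, which is $\F_p[t]$ by Proposition~\ref{prop:int}. Only $p$ and $B$ entered the construction.
\end{proof}

\section{Defining Galois orbits}\label{sec:orbits}

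It remains to construct the orbit relations of Section~\ref{sec:reduction}.

\subsection{Evaluating additive polynomials}
By an additive polynomial we mean a polynomial $A=\sum_{i=0}^sa_iX^{p^i}$ with $a_i\in K$. Modulo the image of $\wp$, all the terms of $A(x)$ can be moved to a single power of $x$. This is the identity underlying the adjoint of an additive polynomial (see \cite[Chapter 1]{Goss}). Corollary~\ref{cor:zero} lets us recover the exact value from it.

\begin{proposition}\label{prop:additive}
There are a Diophantine set $V\subset L^5$ and a recursive map $A\mapsto [A]\in K^3$ on additive polynomials such that for all $x,w\in L$,
\[
(x,w,[A])\in V\iff w=A(x).
\]
\end{proposition}

\begin{proof}
Let $\tau_1,\tau_2$ be as in Corollary~\ref{cor:zero}. Let $V$ be the set of tuples $(x,w,t^q,c_1,c_2)$ with
\[
\tau_jw^{p^2}-c_jx^q\in\wp(L)\qquad (j=1,2).
\]
It is Diophantine by Proposition~\ref{prop:frob}. For $A=\sum_{i=0}^sa_iX^{p^i}$, define $[A]=(t^q,c_1,c_2)$ by
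\[
q=p^{s+2},\qquad c_j=\sum_{i=0}^s\bigl(\tau_ja_i^{p^2}\bigr)^{p^{s-i}} .
\]
By \eqref{eq:tele}, for every $x\in L$ we have
\[
\tau_jA(x)^{p^2}=\sum_{i=0}^s\tau_ja_i^{p^2}x^{p^{i+2}}\equiv\sum_{i=0}^s\bigl(\tau_ja_i^{p^2}x^{p^{i+2}}\bigr)^{p^{s-i}}=c_jx^q \pmod{\wp(L)}.
\]
So $(x,w,[A])\in V$ if and only if $\tau_j(w-A(x))^{p^2}\in\wp(L)$ for $j=1,2$. By Corollary~\ref{cor:zero}, this is equivalent to $w=A(x)$.
\end{proof}

\subsection{Describing an orbit by additive polynomials}
In the next lemma the number of equations does not depend on the size of the orbit.

\begin{lemma}\label{le:orbit}
Given $\alpha\in(K^s)^n$, one can compute additive polynomials $C_0,\dots,C_4,A_1,\dots,A_n$ such that a tuple $x\in L^n$ is conjugate to $\alpha$ over $K$ if and only if there is $\xi\in L$ with
\begin{equation}\label{eq:orbit}
C_0(\xi)=0,\qquad C_1(\xi)=1,\qquad C_2(\xi)C_3(\xi)=C_4(\xi),\qquad x_i=A_i(\xi)\quad(1\leq i\leq n).
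\end{equation}
\end{lemma}

\begin{proof}
Let $J=K(\alpha)$, let $\delta=[J:K]$, and let $\sigma_1,\dots,\sigma_\delta$ be the $K$-embeddings of $J$ into $K^s$. For $\varepsilon\in\F_p^\delta$ put $\lambda_\varepsilon=\sum_i\varepsilon_i\sigma_i$. This is a $K$-linear map $J\to K^s$, and it is non-zero for $\varepsilon\neq0$ by the linear independence of embeddings. Since $K$ is infinite, there is $\theta\in J$ with $\lambda_\varepsilon(\theta)\neq0$ for all $\varepsilon\neq0$. In other words, the $\sigma_i(\theta)$ are linearly independent over $\F_p$.

An additive polynomial that vanishes at $\theta$ vanishes at all the $p^\delta$ distinct elements $\lambda_\varepsilon(\theta)$. So it is zero or has degree at least $p^\delta$. It follows that $\theta,\theta^p,\dots,\theta^{p^{\delta-1}}$ is a basis of $J$ over $K$. For $\gamma\in J$, let $P_\gamma$ be the additive polynomial of degree less than $p^\delta$ with $P_\gamma(\theta)=\gamma$. By additivity,
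\begin{equation}\label{eq:lambda}
P_\gamma(\lambda_\varepsilon(\theta))=\lambda_\varepsilon(\gamma)\qquad\text{for all }\gamma\in J,\ \varepsilon\in\F_p^\delta .
\end{equation}
Put $C_0=X^{p^\delta}-P_{\theta^{p^\delta}}$. Its roots are exactly the elements $\lambda_\varepsilon(\theta)$.

For each $\varepsilon$ such that $\lambda_\varepsilon$ is not multiplicative, the expression $\lambda_\varepsilon(\gamma_1\gamma_2)-\lambda_\varepsilon(\gamma_1)\lambda_\varepsilon(\gamma_2)$ is a non-zero polynomial in the $K$-coordinates of $(\gamma_1,\gamma_2)\in J^2$. Since $K$ is infinite, we can fix one pair $(\gamma_1,\gamma_2)$ at which none of these finitely many polynomials vanishes. Define
\[
C_1=P_1,\qquad C_2=P_{\gamma_1},\qquad C_3=P_{\gamma_2},\qquad C_4=P_{\gamma_1\gamma_2},\qquad A_i=P_{\alpha_i}.
\]
The elements $\theta,\gamma_1,\gamma_2$ can be found by a search, so all these polynomials can be computed from $\alpha$.

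Suppose that \eqref{eq:orbit} holds. By the first equation, $\xi=\lambda_\varepsilon(\theta)$ for some $\varepsilon$. By \eqref{eq:lambda} and the next two equations, $\lambda_\varepsilon(1)=1$ and $\lambda_\varepsilon$ is multiplicative. So $\lambda_\varepsilon$ is a $K$-embedding of $J$, and the remaining equations say that $x=\lambda_\varepsilon(\alpha)$. Conversely, if $x=\sigma_i(\alpha)\in L^n$, then $\sigma_i(J)\subset L$, and $\xi=\sigma_i(\theta)\in L$ satisfies \eqref{eq:orbit}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dprm} and~\ref{thm:general}]
With the polynomials of Lemma~\ref{le:orbit}, put
\[
\kappa(\alpha)=([C_0],\dots,[C_4],[A_1],\dots,[A_n])\in K^{3(n+5)}.
\]
In \eqref{eq:orbit}, replace each of the $n+5$ values of an additive polynomial at $\xi$ by a new variable $w$ subject to $(\xi,w,c)\in V$, where $c$ is a triple of parameters. By Proposition~\ref{prop:additive} and Lemma~\ref{le:orbit}, the resulting Diophantine relation between $x$ and the parameters, together with $\kappa$, is an orbit relation. Both theorems now follow from Theorem~\ref{thm:poly} and Proposition~\ref{prop:reduction}.
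\end{proof}

\section{First-order definability over extensions of finite genus}\label{sec:firstorder}

The orbit relations also determine the sets that are definable with arbitrary quantifiers.

\begin{theorem}
Let $L/K_1$ be as in Theorem~\ref{thm:dprm}. A subset of $L^n$ is first-order definable with parameters in the language of rings if and only if it is arithmetical and stable under an open subgroup of $\Gal(L/K_1)$.
\end{theorem}

\begin{proof}
A definable set is arithmetical because $L$ is recursively enumerable, and it is stable under the automorphisms fixing its parameters. Conversely, let $D$ be arithmetical and stable under an open subgroup. Form $\beta$ and $X$ as in the last paragraph of the proof of Proposition~\ref{prop:reduction}. Then $\kappa(X)$ is arithmetical, so it is obtained from a recursive relation on $K$ by quantifying over $K$. By Theorems~\ref{thm:poly} and~\ref{thm:demeyer} it is definable in $L$. By \eqref{eq:X} the set $X\cap L^{n+1}$ is definable, and hence so is $D$.
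\end{proof}

\begin{remark}\label{rem:sharp}
In Definition~\ref{def:genus}, the constant $B$ cannot be replaced by an unbounded function of the degree along a tower, however slowly it grows. Let $\psi(n)\to\infty$, and enumerate $K^s$. Starting from $E_0=\overline{\F}_p(t)$, construct $E_{i+1}$ from $E_i$ as follows. Adjoin the next element of $K^s$, enlarge the result to a separable extension of positive genus, and then pass to an unramified extension of large degree. The last step does not change the ratio of the degree of the different to the degree over $E_0$. So we can arrange that this ratio is at most $\psi([E_i:E_0])$ for all $i\geq1$. The union of the tower is the separably closed field $K^s$. Its theory is stable \cite{Wood}, so $\F_p[t]$ is not even first-order definable in it.
\end{remark}

\end{document}
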